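\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[theorem]{Remark}
\newtheorem{xmpl}[theorem]{Example}
\numberwithin{equation}{section}

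\title{Allard's theory for flagfolds: compactness and regularity in mixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A flagfold, in the sense of Buet and Pennec, carries varifolds of all dimensions at once, and its first variation controls only the sum of theirs. We prove that Allard's compactness and regularity theorems hold in this setting. Integral flagfolds with bounded mass and first variation form a compact set. If the lowest layer has dimension $d$ and density at least one, the mean curvature is small and the total mass is close to that of a $d$--disc, then this layer is a $C^{1,\alpha}$ submanifold. Nothing is assumed about the higher layers, and the force they exert is shown to be bounded and normal. Consequently, the support of a stationary integral flagfold is filtered by closed sets of dimensions $1,\ldots,n$, and each stratum is a submanifold on an open dense subset. The results hold in every dimension and codimension, without minimality or stability.
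\end{abstract}

\maketitle

\section*{Introduction}

Shapes in equilibrium often involve several dimensions. A soap film pulls on the thread that bounds it, a membrane carries a tension along its edge, and the walls of a foam hold a pressure in the cells. No single piece of such a shape is in equilibrium: the curvature of the thread is balanced by the film. A weak theory of these objects must therefore let forces pass from one dimension to another. One then wants to know whether the theory is closed under limits, and whether its solutions really consist of curves, surfaces and volumes.

\emph{Flagfolds and the balance of forces.} Buet and Pennec \cite{BP} introduced \emph{flagfolds} as a multi-dimensional counterpart of varifolds. A flagfold $W$ in $\R^n$ determines a $k$--varifold $V_k$ for each $k=1,\ldots,n$, which we call its $k$--th \emph{layer}, and
\[
\|W\|=\|V_1\|+\ldots+\|V_n\|,\qquad \delta W=\delta V_1+\ldots+\delta V_n .
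\]
They proved a monotonicity formula. They also proved that $W$ is the sum of its layers when $\delta W$ is a measure and the layers have positive lower densities, and they left the rectifiability of the layers open. The difficulty is that a single $\delta V_d$ need not be a measure, even if $\delta W=0$ (Example~\ref{ex:foam}). Hence the rectifiability, compactness and regularity theorems of Allard \cite{All72} cannot be applied layer by layer.

\emph{From one dimension to several.} Earlier results on interacting dimensions rely on some additional information. In the boundary theory of Allard \cite{All75} and Bourni \cite{Bou}, the lower dimensional piece is a given submanifold of class $C^{1,1}$ or $C^{1,\alpha}$. In the thread problem, the movable boundary has been studied for parametrized surfaces \cite{DHL} and, in higher dimensions, for minimizing currents \cite{Eck}. The compactness theorem for curvature varifolds with boundary \cite{Man} bounds curvature and boundary separately. Bourni and Volkmann \cite{BV} allow a first variation which is not a measure, but they assume a H\"older rate for it at all scales. For flagfolds none of this is available, and we know of no previous integral compactness or regularity theorem for them.

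\subsection*{Contributions and perspectives}
We prove both theorems. Theorem~\ref{thm:compact} states that a limit of integral flagfolds with locally bounded masses and first variations is again integral. In particular no mass is transferred between dimensions, and no diffuse layer appears.

Our main result is Theorem~\ref{thm:reg}. Let $W$ be a flagfold in the unit ball with no layer of dimension less than $d$. Suppose that $V_d$ has density at least one and passes through the origin, and that
\[
\|W\|(B_1)\le(1+\epsilon)\,\omega_d,\qquad \|H\|_{L^p(\|W\|)}\le\epsilon,\qquad p>d+1,
\]
where $H$ is the mean curvature of $W$. Then, near the origin, $V_d$ is carried by a submanifold $M$ of class $C^{1,1-d/p}$, which is the exponent of Allard's theorem. The higher layers are arbitrary: they may be unrectifiable and may attach to $M$ in any way. Nevertheless their mass in balls centered on $M$ is $O(r^{d+1})$, and their action on $V_d$ is a bounded normal force.

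The proof rests on the following observation. The mass of the higher layers is bounded by the tilt excess. It is thus quadratically small and does not disturb the harmonic approximation of $V_d$. However, it may account for most of the excess, so its decay has to be proved separately. For this we perform a second blow-up, in which the higher layers are divided by the excess. The limit is a flagfold of dimension at least $d+1$ that is stationary outside a $d$--plane. A boundary monotonicity formula then provides one extra power of the radius, which is enough to iterate.

Theorem~\ref{thm:strat} draws the global consequences for flagfolds with multiplicities at least one and $H\in L^p_{loc}$, $p>n$, and so for all stationary integral flagfolds. The mass has an integer dimension at \emph{every} point of its support. The points of dimension at most $d$ form a closed set of locally finite $\cH^d$ measure. Each stratum is a submanifold on an open dense subset, which has full measure if the multiplicity is one.

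Several tools are borrowed. Proposition~\ref{prop:rect} answers the rectifiability question of \cite{BP}, but it is a short consequence of the work of Arroyo-Rabasa, De Philippis, Hirsch and Rindler \cite{ADHR}. The isoperimetric inequality of Section~\ref{sec:compact} is Serre's inequality \cite{Ser} applied to projections. Projections are used in this way by De Philippis and Pigati \cite{DP}, following Almgren; see \cite{FT,DGPR} for related anisotropic inequalities. Integrality is derived from the strong constancy lemma of \cite{All86}, as in \cite{DP}. Section~\ref{sec:boundary} adapts the boundary estimates of \cite{All75,Bou} to unrectifiable layers of several dimensions, and the Lipschitz and harmonic approximations follow \cite{All72,Sim}.

Two questions remain open. We do not know whether the strata of a stationary integral flagfold are regular almost everywhere when the multiplicity exceeds one; for a single layer this has recently been announced in \cite{OAI}. Nor do we know whether the force exerted by the higher layers is continuous.

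\section*{Notations}
\begin{itemize}
\item $\Omega\subset\R^n$ is open, $B_r(x)$ is an open ball, $B_r=B_r(0)$, and $\omega_d$ is the volume of the unit ball of $\R^d$. The density $\Theta^d(\mu,x)$ and the upper density $\Theta^{*d}(\mu,x)$ are the limit and the upper limit of $\mu(B_r(x))/(\omega_dr^d)$ as $r\to0$.
\item $G_{k,n}$ is the Grassmannian and $\cG=\bigsqcup_{k=1}^nG_{k,n}$. A subspace $S$ is identified with its orthogonal projector. We set $S^\perp=\Id-S$ and $\dv_SX=\tr(S\,DX)$. Matrices carry the Frobenius norm.
\item When a plane $P\in G_{d,n}$ is fixed, $D_r=P\cap B_r$.
\item $v(M,\theta)=\theta\,\cH^d\res M\otimes\delta_{T_xM}$ is the rectifiable $d$--varifold given by a countably $d$--rectifiable set $M$ and a locally integrable multiplicity $\theta>0$, as in \cite{Sim}.
\item When $W$ and $d$ are fixed, $\mu=\|W\|$, $\sigma=\|V_d\|$ and $\nu=\sum_{k>d}\|V_k\|$. For a sequence $W_j$ we write $V_k^j$, $\mu_j$, $\sigma_j$, $\nu_j$. Convergence of measures is weak-$*$ unless stated otherwise.
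\item $C$ is a constant depending only on $n$ and on the exponents $p$ and $\beta$ when they are present.
\end{itemize}

\section{Flagfolds and their layers}\label{sec:layers}

This section collects the basic facts. Section~\ref{sub:def} recalls the definitions and gives an example that delimits our hypotheses. Section~\ref{sub:mono} deals with monotonicity and rectifiability.

\subsection{Layers, first variation and rescaling}\label{sub:def}

A flagfold in $\Omega$ is a Radon measure $W$ on the product of $\Omega$ with the set of positive semi-definite matrices of trace one \cite{BP}. Let $A$ be such a matrix, with eigenvalues $a_1\ge\ldots\ge a_n\ge a_{n+1}=0$, and put $\alpha_k(A)=k(a_k-a_{k+1})$. If $\alpha_k(A)>0$, let $E_k(A)\in G_{k,n}$ be spanned by the first $k$ eigenvectors. The layer $V_k$ is defined by
\[
\int\psi\,dV_k=\int\alpha_k(A)\,\psi(x,E_k(A))\,dW(x,A),\qquad \psi\in C_c(\Omega\times G_{k,n}).
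\]
The integrand on the right is continuous, so the layers depend continuously on $W$.

Our hypotheses and conclusions involve only the layers. We therefore identify $W$ with the measure $V_1+\ldots+V_n$ on $\Omega\times\cG$. Nothing is lost for flagfolds supported on multiples of projectors, which form a closed class containing the rectifiable flagfolds of \cite{BP}. With this convention, $\mu$ is the projection of $W$ on $\Omega$, $W=\mu\otimes w_x$ with probability measures $w_x$ on $\cG$, and
\[
\delta W(X)=\int\dv_SX(x)\,dW(x,S),\qquad X\in C_c^1(\Omega,\R^n).
\]

\begin{definition}
A flagfold $W$ has \emph{dimension at least $m$} if $V_k=0$ for $k<m$. It is \emph{rectifiable} (resp. \emph{integral}) if it is a sum of rectifiable (resp. integral) varifolds. It has \emph{mean curvature} $H\in L^1_{loc}(\mu)$ if $\delta W(X)=-\int H\cdot X\,d\mu$ for all $X$, and it is \emph{stationary} if $\delta W=0$.
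\end{definition}

Given $d$, we denote by $W_{x,r}$ the image of the measure $r^{-d}W$ under $(y,S)\mapsto((y-x)/r,S)$. The same factor $r^{-d}$ is used for all layers, so that the balance of forces is preserved. The multiplicities of $V_d$ are unchanged, while those of the other layers are not. We have
\begin{equation}\label{eq:scaling}
|\delta W_{x,r}|(B_R)=r^{1-d}|\delta W|(B_{Rr}(x)),
\end{equation}
and the $L^p$ norm of the mean curvature is multiplied by $r^{1-d/p}$.

\begin{xmpl}[Perforated films]\label{ex:foam}
Let $U_i\subset\R^2$ be discs of radii $r_i$ with disjoint closures, and set
\[
V_1=\sum_iv(\partial U_i,r_i),\qquad V_2=v\Big(\R^2\setminus\bigcup_iU_i,1\Big).
\]
The divergence theorem gives $\delta V_1(X)=\sum_i\int_{U_i}\dv X=-\delta V_2(X)$. Thus $W=V_1+V_2$ is stationary.
\begin{enumerate}[(a)]
\item With one disc of radius $1$, $W$ is integral and its lowest layer is curved.
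\item If the discs accumulate only at the origin and $\sum r_i=\infty$, then $\delta V_1$ and $\delta V_2$ are not Radon measures.
\item With discs of radius $1/(4j)$ centered on $j^{-1}\mathbb Z^2$, the masses are locally bounded. The layers $V_2^j$ are integral and converge to $v(\R^2,1-\pi/16)$.
\item With one disc of small radius $r$ such that $0\in\partial U_1$, viewed in $\R^3$, we have $\|W\|(B_1)=(1+r^2)\pi$, and the film has an edge at the origin.
\end{enumerate}
By (c) and (d), both compactness and regularity of a layer require a hypothesis on the layers \emph{below} it. We shall see that none is needed on the layers above.
\end{xmpl}

\subsection{Monotonicity and rectifiability}\label{sub:mono}

Let $\phi:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $\overline B_t(a)\subset\Omega$ put $\phi_t(x)=\phi(|x-a|/t)$, $\cI(t)=\int\phi_t\,d\mu$ and $X_t(x)=\phi_t(x)(x-a)$. Computing $\dv_SX_t$ as in \cite[Section~7.2]{BP} gives, for any $m$,
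\begin{equation}\label{eq:mono}
t^{m+1}\frac{d}{dt}\frac{\cI(t)}{t^m}=\int\Big[(\dim S-m)\phi_t+\Big|\phi'\Big(\frac{|x-a|}{t}\Big)\Big|\frac{|S^\perp(x-a)|^2}{t|x-a|}\Big]dW-\delta W(X_t).
\end{equation}
Suppose that $W$ has dimension at least $m$ and $H\in L^p(\mu)$ with $p>m$. Then the integrand is nonnegative and $|\delta W(X_t)|\le t\|H\|_{L^p}\cI(t)^{1-1/p}$. Integrating and letting $\phi$ increase to the indicator of $[0,1)$, we find that
\begin{equation}\label{eq:monoLp}
t\mapsto\Big(\frac{\mu(B_t(a))}{t^m}\Big)^{1/p}+\frac{\|H\|_{L^p}}{p-m}\,t^{1-m/p}\quad\text{is nondecreasing.}
\end{equation}
Hence $\Theta^m(\mu,\cdot)$ exists everywhere, and it is finite and upper semicontinuous.

\begin{lemma}\label{lem:tangent}
Let $W$ have locally bounded first variation. Let $R$ be a countably $d$--rectifiable Borel set such that $\mu\res R=\theta\,\cH^d\res R$. Then for $\mu$--a.e. $x\in R$,
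\[
W_{x,r}\xrightarrow[r\to0]{}\theta(x)\,\cH^d\res T_xR\otimes w_x,\qquad\text{and}\quad S\subset T_xR\ \text{ for $w_x$--a.e. } S.
\]
\end{lemma}

\begin{proof}
By differentiation of measures, the following hold at $\mu$--a.e. $x\in R$. The measure $\mu\res R$ has a tangent plane with multiplicity $\theta(x)>0$. We have $\mu(B_r(x)\setminus R)=o(r^d)$ and $|\delta W|(B_r(x))=O(r^d)$. Finally, $x$ is a Lebesgue point of $y\mapsto w_y(\psi)$ for all $\psi$ in a countable dense subset of $C(\cG)$. This gives the convergence, and the limit is stationary by \eqref{eq:scaling}. Testing it with $X(y)=\zeta(y)(y\cdot e)e$, where $e\perp T_xR$ and $\zeta$ is a cutoff, yields $\int|Se|^2\,dw_x(S)=0$.
\end{proof}

We shall use \cite[Theorem~1.3]{ADHR}, applied to the operator $(T,\tau)\mapsto\dv T-\tau$. It says the following. Let $T$ be a matrix-valued Radon measure whose divergence is a Radon measure, and let $E$ be a Borel set of zero $d$--dimensional integralgeometric measure. Then $dT/d|T|$ has rank less than $d$ at $|T|$--a.e. point of $E$.

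\begin{proposition}[Rectifiability]\label{prop:rect}
Let $W$ have locally bounded first variation, and assume $\Theta^{*d}(\sigma,x)>0$ for $\sigma$--a.e. $x$. Then $V_d=v(M,\theta)$ is rectifiable, and $M$ can be chosen so that $\nu(M)=0$.
\end{proposition}

\begin{proof}
Take $T=(\int S\,dw_x(S))\,\mu$, whose divergence is $-\delta W$. At $\sigma$--a.e. $x$ we have $w_x(G_{d,n})>0$, so the nonnegative matrix $\int S\,dw_x$ has rank at least $d$. Thus $\sigma$ vanishes on sets of zero integralgeometric measure, and in particular $\sigma\ll\cH^d$.

The set $\{\Theta^{*d}(\sigma,\cdot)>0\}$ is $\sigma$--finite for $\cH^d$. Its purely unrectifiable part has zero integralgeometric measure by the Besicovitch--Federer theorem \cite[3.3.13]{Fed}. Hence $\sigma=\theta\,\cH^d\res M$ with $M$ countably rectifiable. After removing an $\cH^d$--null set from $M$ we have $\mu\res M\ll\cH^d$. Lemma~\ref{lem:tangent} then shows that, over $M$, almost every $S$ of dimension at least $d$ is equal to $T_xM$.
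\end{proof}

In particular, the flagfolds in the structure theorem of \cite[Section~7.2]{BP} are rectifiable with no assumption on the individual $\delta V_d$.

\section{Compactness of integral flagfolds}\label{sec:compact}

In Allard's proof, the monotonicity formula prevents mass from becoming diffuse in the limit. Here it only sees the lowest dimension. We replace it in Section~\ref{sub:iso} by an inequality that holds for each layer, and we prove the compactness theorem in Section~\ref{sub:closure}.

\subsection{An isoperimetric inequality for each layer}\label{sub:iso}

Serre's inequality \cite[Theorem~2.3]{Ser} states in particular that, for $d\ge2$, a smooth compactly supported field $T$ of positive semi-definite symmetric matrices on $\R^d$ satisfies
\begin{equation}\label{eq:serre}
\int(\det T)^{\frac1{d-1}}\le C\Big(\int|\dv T|\Big)^{\frac d{d-1}}.
\end{equation}
By mollification and Fatou's lemma, this also holds when $T$ and $\dv T$ are measures, with the Lebesgue density $T_{ac}$ of $T$ on the left. For $P,S\in G_{d,n}$ we write $J_P(S)=\det(PSP|_P)^{1/2}$ for the Jacobian of $P|_S$.

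\begin{proposition}\label{prop:iso}
Let $W$ be a flagfold with compact support in $\R^n$ such that $V_d=v(M,\theta)$ is rectifiable. Then
\[
\|\theta\|_{L^{d/(d-1)}(\cH^d\res M)}\le C\,|\delta W|(\R^n),
\]
where the exponent is $\infty$ if $d=1$.
\end{proposition}

\begin{proof}
Fix $P\in G_{d,n}$ and let $T$ be the image under $(x,S)\mapsto Px$ of the measure $PSP\,dW$. It takes values in the nonnegative symmetric endomorphisms of $P$. Testing $\delta W$ with $Y\circ P$, where $Y\in C_c^1(P,P)$, shows that $|\dv T|(P)\le|\delta W|(\R^n)$. Write $J(x)=J_P(T_xM)$. All layers contribute nonnegative matrices, so the area formula gives, for a.e. $y\in P$,
\[
T_{ac}(y)\ge\sum_{x\in M,\ Px=y,\ J(x)>0}\frac{\theta(x)}{J(x)}\,P\,T_xM\,P.
\]
Let $d\ge2$. The function $\det^{1/d}$ is superadditive on nonnegative matrices, hence so is $\det^{1/(d-1)}$. By \eqref{eq:serre} and the area formula,
\[
\int_M\theta^{\frac d{d-1}}J^{\frac1{d-1}}\,d\cH^d\le\int_P(\det T_{ac})^{\frac1{d-1}}\le C\,|\delta W|(\R^n)^{\frac d{d-1}}.
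\]
If $d=1$, then $T$ is a compactly supported function of bounded variation, and $\theta J\le|\delta W|(\R^n)$ a.e. on $M$. In both cases we conclude by letting $P$ run through the coordinate planes, since $\sum_PJ_P^2=1$.
\end{proof}

Suppose now that $W$ is a flagfold in $\Omega$ and that $V_d$ is rectifiable with multiplicity at least $1$. For a cutoff $\zeta\ge0$ we have $|\delta(\zeta W)|\le\zeta|\delta W|+|\nabla\zeta|\mu$. Proposition~\ref{prop:iso} applied to $\zeta W$ therefore gives
\begin{equation}\label{eq:isoloc}
\sigma(B_r(x))^{1-\frac1d}\le C\Big(|\delta W|(B_{2r}(x))+\frac{\mu(B_{2r}(x))}{r}\Big)
\end{equation}
whenever $B_{2r}(x)\subset\Omega$ and $\sigma(B_r(x))>0$.

\subsection{The compactness theorem}\label{sub:closure}

We recall the strong constancy lemma, in a special case of \cite[Lemma~2.1]{ADHR}; see also \cite{All86}.

\begin{lemma}\label{lem:constancy}
Let $m_j$ be positive measures and $T_j$ be $d\times d$ matrix-valued measures on the unit ball $D_1$ of $\R^d$. Assume that $m_j(D_1)+|\dv T_j|(D_1)$ is bounded and that $|T_j-m_j\Id|(D_1)\to0$. Then a subsequence of $m_j$ converges in total variation on $D_{1/2}$.
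\end{lemma}

\begin{theorem}[Compactness]\label{thm:compact}
Let $W_j\to W$ be flagfolds in $\Omega$ such that $\|W_j\|+|\delta W_j|$ is bounded on each compact set, uniformly in $j$. Let $1\le d\le n$.
\begin{enumerate}[$(i)$]
\item If the layers $V_d^j$ are rectifiable with multiplicity at least $1$, then $V_d$ is rectifiable.
\item If the layers $V_k^j$ are rectifiable with multiplicity at least $1$ for all $k\le d$, then $V_d$ has multiplicity at least $1$. If moreover the $V_d^j$ are integral, then so is $V_d$.
\end{enumerate}
In particular, every sequence of integral flagfolds with locally bounded masses and first variations has a subsequence that converges to an integral flagfold.
\end{theorem}

\begin{proof}
We may assume $|\delta W_j|\to\lambda$. Then $|\delta W|\le\lambda$.

{\bf Step 1:} We prove $(i)$. At $\sigma$--a.e. $x$, the ratio $(\lambda+\mu)(B_r(x))/\sigma(B_r(x))$ is bounded as $r\to0$. Passing to the limit in \eqref{eq:isoloc}, we obtain for small $r$
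\[
\sigma(B_r(x))^{1-\frac1d}\le\frac{C_x}{r}\,\sigma(B_{3r}(x)).
\]
At $\sigma$--a.e. $x$ we also have $\liminf_{r\to0} r^{-n}\sigma(B_r(x))>0$. Hence $\sigma(B_{3r}(x))\le4^n\sigma(B_r(x))$ along some sequence $r\to0$. Along this sequence $\sigma(B_r(x))\ge c_xr^d$ with $c_x>0$, and Proposition~\ref{prop:rect} applies.

{\bf Step 2:} We reduce $(ii)$ to the case of a plane. Write $V_d=v(M,\theta)$ with $\nu(M)=0$. By $(i)$ the lower layers are carried by an $\cH^d$--null set, which we remove from $M$. Then $\mu\res M=\sigma$. By Lemma~\ref{lem:tangent}, at $\sigma$--a.e. $x$ we have $W_{x,r}\to v(P,\theta(x))$ with $P=T_xM$, and also $\lambda(B_r(x))=O(r^d)$. Fix such an $x$. By \eqref{eq:scaling} and a diagonal argument, there are rescalings $Z_j$ of a subsequence of the $W_j$ such that
\[
Z_j\to v(P,\theta(x)),\qquad|\delta Z_j|(B_3)\to0 .
\]
The $d$--th layer $v(M_j,\theta_j)$ of $Z_j$ has multiplicity at least $1$, and it is integral if the $V_d^j$ are.

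{\bf Step 3:} Let $\chi:P^\perp\to[0,1]$ be smooth, equal to $1$ on $\{|z|\le1\}$ and supported in $\{|z|<2\}$. Let $m_j$ and $T_j$ be the restrictions to $D_1$ of the images under $(y,S)\mapsto Py$ of $\chi(P^\perp y)\,dZ_j$ and $\chi(P^\perp y)\,PSP\,dZ_j$. We have
\[
|T_j-m_j\Id|(D_1)\le\int_{B_3}|S-P|\,dZ_j\to0 .
\]
Testing $\delta Z_j$ with $\chi(P^\perp y)Y(Py)$ shows that $|\dv T_j|(D_1)$ is bounded. By Lemma~\ref{lem:constancy}, a subsequence of $m_j$ converges in total variation on $D_{1/2}$, necessarily to $\theta(x)\cH^d$. For $z\in D_1$ put
\[
N_j(z)=\sum\big\{\theta_j(y)\ :\ y\in M_j,\ Py=z,\ |P^\perp y|\le1\big\}.
\]
By the area formula, $N_j\cH^d$ is the projection of the measure $J_P(T_yM_j)\,\theta_j\,\cH^d\res(M_j\cap\{|P^\perp y|\le1\})$. In $B_3$, the masses of the other layers of $Z_j$ tend to $0$. So do the mass of $\{|P^\perp y|\ge1\}$ and the integral of $1-J_P$ over the $d$--th layer. Hence $|m_j-N_j\cH^d|(D_1)\to0$, and $N_j\to\theta(x)$ in $L^1(D_{1/2})$. Almost everywhere $N_j$ takes values in $\{0\}\cup[1,\infty)$, and in $\N \cup \{0\}$ in the integral case. These sets are closed and $\theta(x)>0$, so $(ii)$ follows.

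The last assertion follows from $(ii)$ and the compactness of Radon measures.
\end{proof}

\section{Higher layers along a submanifold}\label{sec:boundary}

We now study a flagfold of dimension at least $d+1$ whose first variation is known only outside a $d$--dimensional submanifold $M$. Proposition~\ref{prop:boundary} bounds its mass near $M$ and the force it exerts on $M$. It will be used twice in Section~\ref{sec:reg}: first for a plane, and then for the support of $V_d$. Throughout this section $d<n$, $P\in G_{d,n}$, $0<\beta\le1$, and $M$ is the graph of a function $f\in C^1(P,P^\perp)$ such that
\begin{equation}\label{eq:graph}
f(0)=0,\qquad\sup|Df|+[Df]_{C^{0,\beta}}\le\kappa .
\end{equation}

\subsection{A regularized distance}

As in \cite{Bou}, we replace the distance to $M$ by means of a Whitney partition.

\begin{lemma}\label{lem:whitney}
If $\kappa$ is small enough, there is $F\in C^1(\R^n,P^\perp)$, smooth outside $M$, such that $F$ and $\rho=|F|$ have the following properties in $B_1$.
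\begin{enumerate}[$(i)$]
\item $\frac12\dist(\cdot,M)\le\rho\le2\dist(\cdot,M)$.
\item For $x,a\in M$ we have $DF(x)DF(x)^T=\Id$, $\ker DF(x)=T_xM$ and $|DF(x)(x-a)|\le C\kappa|x-a|^{1+\beta}$.
\item Outside $M$ we have $|D^2F|\le C\kappa\rho^{\beta-1}$ and $|\nabla\rho|^2\le1+C\kappa\rho^\beta$. Moreover $|DF\,S|^2\ge1-C\kappa\rho^\beta$ whenever $\dim S\ge d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a=y+f(y)\in M$ and $L=Df(y)$, define $N(a)=(\Id+LL^T)^{-1/2}(P^\perp-LP):\R^n\to P^\perp$. Then $N(a)N(a)^T=\Id$ and $\ker N(a)=T_aM$. For $a,b\in M$,
\[
|N(a)-N(b)|\le C\kappa|a-b|^\beta,\qquad|N(a)(b-a)|\le C\kappa|a-b|^{1+\beta}.
\]
Let $(\zeta_i)$ be a Whitney partition of unity of $\R^n\setminus M$ \cite[Chapter~VI]{Ste}, and let $a_i\in M$ be a point closest to $\spt\zeta_i$. Set $F=0$ on $M$ and $F(x)=\sum_i\zeta_i(x)N(a_i)(x-a_i)$ elsewhere.

Let $x\notin M$, let $a\in M$ be a closest point to $x$, and put $s=|x-a|$. If $x\in\spt\zeta_i$, then $|a_i-a|\le Cs$. Hence the affine maps $N(a_i)(\cdot-a_i)$ and $N(a)(\cdot-a)$ differ by at most $C\kappa s^{1+\beta}$ at $x$, and their slopes differ by at most $C\kappa s^\beta$. Since $\sum_i\zeta_i=1$ and $|D^l\zeta_i(x)|\le Cs^{-l}$ for $l\le 2$, we get
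\[
|F(x)-N(a)(x-a)|\le C\kappa s^{1+\beta},\qquad|DF(x)-N(a)|\le C\kappa s^\beta,\qquad|D^2F(x)|\le C\kappa s^{\beta-1}.
\]
Thus $F$ is $C^1$ and $DF=N$ on $M$, which gives $(ii)$. Property $(i)$ follows because $x-a\perp T_aM$, so that $|N(a)(x-a)|=s\le1$. The bound on $\nabla\rho=DF^TF/\rho$ holds because $N(a)$ has operator norm $1$. Finally, a subspace of dimension at least $d+1$ contains a unit vector $e\perp T_aM$, and $|N(a)e|=1$.
\end{proof}

\subsection{Mass and force estimates}

\begin{proposition}\label{prop:boundary}
Let $d+1<p<\infty$ and assume \eqref{eq:graph} with $\kappa\le\kappa_0(n,\beta)$. Let $Z$ be a flagfold in $B_1$ of dimension at least $d+1$, with finite mass $\nu=\|Z\|$ and $\nu(M)=0$. Assume that, for some $H\in L^p(\nu)$,
\begin{equation}\label{eq:offM}
\delta Z(X)=-\int H\cdot X\,d\nu\qquad\text{for all }X\in C_c^1(B_1\setminus M,\R^n).
\end{equation}
Set $K=\nu(B_1)+\|H\|_{L^p(\nu)}^p$. Then:
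\begin{enumerate}[$(i)$]
\item $\nu(B_r(a))\le CKr^{d+1}$ for all $a\in M\cap B_{1/2}$ and $r\le1/2$;
\item there is a vector field $h$ normal to $M$, with $|h|\le CK$, such that
\[
\delta Z(X)=-\int H\cdot X\,d\nu+\int_Mh\cdot X\,d\cH^d\qquad\text{for all }X\in C_c^1(B_{1/2},\R^n).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Identity \eqref{eq:offM} extends to fields $X$ with compact support in $B_1$ that are $C^1$ outside $M$, with $|X|/\rho$ and $|DX|$ bounded there. Indeed, multiply $X$ by a function of $\rho/s$ that vanishes for $\rho\le s$ and equals $1$ for $\rho\ge2s$. The error tends to $0$ with $s$, because $\nu(\{\rho\le2s\})\to\nu(M)=0$.

{\bf Step 1:} We estimate the mass in thin tubes. Outside $M$ put
\[
q(x,S)=|DF\,S|^2-|S\nabla\rho|^2 .
\]
Since $S\nabla\rho=(DF\,S)^TF/\rho$, we have $q\ge0$. For $\dim S\ge d+1$ and $\kappa$ small, Lemma~\ref{lem:whitney}$(iii)$ gives
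\begin{equation}\label{eq:q}
|S\nabla\rho|^2+q\ge\tfrac12,\qquad|S^\perp\nabla\rho|^2\le q+C\rho^\beta,\qquad\dv_S\nabla\rho\ge\frac q\rho-C\kappa\rho^{\beta-1}.
\end{equation}
For $t>0$ let $\xi_t(s)=s/(s+t)$, $g(s)=(1+s^\beta)\xi_t(s)$ and $b(s)=\xi_t'(s)+\beta s^{\beta-1}\xi_t(s)$. For $0<s\le2$ one checks that
\[
g\le3\xi_t,\qquad g'\ge b,\qquad\frac gs\ge b+\frac s{(s+t)^2}.
\]
With these functions evaluated at $\rho$, \eqref{eq:q} yields
\begin{align*}
\dv_S(g\nabla\rho)&\ge g'|S\nabla\rho|^2+\frac g\rho\,q-C\kappa\rho^{\beta-1}g
\ge\frac b2+\frac{\rho\,q}{(\rho+t)^2}-3C\kappa\rho^{\beta-1}\xi_t\\
&\ge\frac12\xi_t'+\frac\beta4\rho^{\beta-1}\xi_t+\frac{\rho\,q}{(\rho+t)^2},
\end{align*}
provided $\kappa_0$ is small. We test \eqref{eq:offM} with $\zeta\,g(\rho)\nabla\rho$, where $0\le\zeta\in C_c^1(B_1)$, and obtain
\begin{equation}\label{eq:tube}
\int\zeta\Big[\xi_t'(\rho)+\rho^{\beta-1}\xi_t(\rho)+\frac{\rho\,q}{(\rho+t)^2}\Big]dZ\le C\int\big(|\nabla\zeta|+\zeta|H|\big)\,d\nu .
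\end{equation}
Let $t\to0$. By Fatou's lemma, $(q+\rho^\beta)/\rho$ is locally $Z$--integrable. Moreover, along a sequence, $\xi_t'(\rho)\nu$ converges to a Radon measure $\lambda$. This measure is carried by $M$, and for $a\in M\cap B_{1/2}$ and $r\le1/4$ it satisfies
\begin{equation}\label{eq:lambda}
\lambda(B_r(a))\le C\Big(\frac{\nu(B_{2r}(a))}r+\int_{B_{2r}(a)}|H|\,d\nu\Big).
\end{equation}

{\bf Step 2:} We show that the force on $M$ is normal. Let $X\in C_c^1(B_1,\R^n)$. Testing \eqref{eq:offM} with $\xi_t(\rho)X$ and letting $t\to0$ gives
\[
\delta Z(X)+\int H\cdot X\,d\nu=-\lim_{t\to0}\int\xi_t'(\rho)\,S\nabla\rho\cdot X\,dZ .
\]
Outside $M$ we have $\xi_t'(\rho)\le1/\rho$ and $\xi_t'(\rho)\to0$. By \eqref{eq:q} and dominated convergence, $\int_{\spt X}\xi_t'(\rho)|S^\perp\nabla\rho|^2\,dZ\to0$. By the Cauchy--Schwarz inequality and \eqref{eq:tube}, we may therefore replace $S\nabla\rho$ by $\nabla\rho$ in the limit above. As $|\nabla\rho\cdot X|\le|DF\,X|$, we conclude that
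\begin{equation}\label{eq:force}
\Big|\delta Z(X)+\int H\cdot X\,d\nu\Big|\le\int_M|DF\,X|\,d\lambda .
\end{equation}

{\bf Step 3:} We prove $(i)$. Let $m=d+1$, $a\in M\cap B_{1/2}$ and $\Phi(t)=t^{-m}\nu(B_t(a))$. For $t\le1/4$, the inequalities of H\"older and Young give
\begin{equation}\label{eq:Hint}
t^{-m}\int_{B_{2t}(a)}|H|\,d\nu\le Ct^{-m/p}\,\|H\|_{L^p}\Phi(2t)^{1-1/p}\le Ct^{-m/p}\big(\Phi(2t)+K\big).
\end{equation}
Let $X_t$ be the field in \eqref{eq:mono}. Lemma~\ref{lem:whitney}$(ii)$ gives $|DF\,X_t|\le Ct^{1+\beta}$ on $M$. By \eqref{eq:force}, \eqref{eq:lambda} and \eqref{eq:Hint},
\[
t^{-m-1}|\delta Z(X_t)|\le Ct^{\alpha-1}\big(\Phi(2t)+K\big),\qquad\alpha=\min(\beta,1-m/p)>0 .
\]
Since $Z$ has dimension at least $m$, \eqref{eq:mono} yields
\[
\Phi(s)\le\Phi(r)+C\int_s^rt^{\alpha-1}\big(\Phi(2t)+K\big)\,dt,\qquad0<s<r\le\tfrac14 .
\]
Fix $r$ such that $Cr^\alpha/\alpha\le1/2$. On $[r,1/2]$ we have $\Phi\le r^{-m}K$. So for each $s>0$ the finite number $\Phi^*=\sup_{[s,1/2]}\Phi$ satisfies $\Phi^*\le CK+\Phi^*/2$. This proves $(i)$.

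{\bf Step 4:} Inserting $(i)$ in \eqref{eq:lambda} and \eqref{eq:Hint}, and using $m/p<1$, we get $\lambda(B_r(a))\le CKr^d$. Hence $\lambda\le CK\,\cH^d\res M$ in $B_{1/2}$. By \eqref{eq:force} and duality, $\delta Z(X)+\int H\cdot X\,d\nu=\int_Mk\cdot DF\,X\,d\cH^d$ for some $k$ with $|k|\le CK$. The field $h=DF^Tk$ is normal to $M$, which proves $(ii)$.
\end{proof}

\section{Regularity of the lowest layer}\label{sec:reg}

This section contains the main theorem. Section~\ref{sub:lip} approximates the lowest layer by a Lipschitz graph. Section~\ref{sub:decay} proves the decay of the excess by two simultaneous blow-ups, and Section~\ref{sub:thm} concludes. We fix
\[
1\le d<n,\qquad d<p<\infty,\qquad p\ge2 .
\]
All flagfolds have dimension at least $d$, so that $\mu=\sigma+\nu$, and we write $M=\spt\sigma$.

\subsection{Flatness and Lipschitz approximation}\label{sub:lip}

For $P\in G_{d,n}$ we define
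\[
E(x,r,P)=\frac1{r^d}\int_{B_r(x)\times\cG}|P^\perp S|^2\,dW,\qquad\cE(x,r)=\min_{P\in G_{d,n}}E(x,r,P).
\]
We have $|P^\perp S|^2=\dim S-\tr(PS)$ and $\tr(PS)\le d$. For $\dim S\ge d$ it follows that
\begin{equation}\label{eq:tilt}
|S-P|^2\le2|P^\perp S|^2,\qquad\dim S-d\le|P^\perp S|^2 .
\end{equation}
In particular the excess controls the mass of the higher layers:
\begin{equation}\label{eq:nuE}
\nu(B_r(x))\le r^d\,\cE(x,r).
\end{equation}

\begin{definition}
Let $0<\epsilon\le1/10$. A flagfold $W$ of dimension at least $d$ is \emph{$\epsilon$--admissible} if it is defined in $B_{1/\epsilon}$ with $\|H\|_{L^p(\mu\res B_{1/\epsilon})}\le\epsilon$, if $0\in M$, and if
\[
\Big|\frac{\mu(B_r(x))}{\omega_dr^d}-1\Big|\le\epsilon\qquad\text{whenever }x\in M\text{ and }B_r(x)\subset B_{1/\epsilon}.
\]
\end{definition}

If $W$ is $\epsilon$--admissible with $\epsilon\le 1/20$, $x\in M\cap B_1$ and $r\le1$, then $W_{x,r}$ is $2\epsilon$--admissible.

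\begin{lemma}[Flatness]\label{lem:flat}
Let $W_j$ be $\epsilon_j$--admissible with $\epsilon_j\to0$. Along a subsequence, $W_j\to v(P,1)$ for some $P\in G_{d,n}$, $\nu_j\to0$, and $M_j\to P$ locally in the Hausdorff sense.
\end{lemma}

\begin{proof}
A subsequence converges to a stationary flagfold $W$ in $\R^n$ of dimension at least $d$. If $a$ is a limit point of a sequence $x_j\in M_j$, then $\mu(B_r(a))=\omega_dr^d$ for all $r$. The left side of \eqref{eq:mono} with $m=d$ then vanishes for all $\phi$ and $t$. Hence $\dim S=d$ and $x-a\in S$ for $W$--a.e. $(x,S)$.

Taking $a=0$ shows that $\nu_j\to0$ and $\sigma_j\to\mu$. So every point of $\spt\mu$ is a limit of points of $M_j$, and $M_j\to\spt\mu$. Letting $a$ run through a countable dense subset of $\spt\mu$, we find that $\spt\mu\subset x+S$ for $W$--a.e. $(x,S)$. In particular $\spt\mu$ lies in a $d$--plane $P$ through $0$. The density of $\mu$ is $1$ on its support, so $\mu=\cH^d\res\spt\mu$. As $\mu(B_r)=\omega_dr^d$ for all $r$, the closed set $\spt\mu$ is all of $P$. Finally $P\subset x+S$ forces $S=P$.
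\end{proof}

\begin{lemma}[Lipschitz approximation]\label{lem:lip}
There are $\eta,\epsilon_0>0$ with the following property. Let $W$ be $\epsilon_0$--admissible with $E(0,1,P)\le\epsilon_0$. Then the compact set
\[
\Gamma=\big\{x\in M\cap\overline B_{1/3}\ :\ E(x,r,P)\le\eta\text{ for all }r\le2/3\big\}
\]
lies in the graph of a $1$--Lipschitz map $f:P\to P^\perp$ with $\sup|f|\le\sup_{x\in\Gamma}|P^\perp x|$, and
\begin{enumerate}[$(i)$]
\item $\mu(\overline B_{1/3}\setminus\Gamma)\le C\,E(0,1,P)$;
\item $\cH^d(D_{1/4}\setminus P\Gamma)\le C\,\sigma(\overline B_{1/3}\setminus\Gamma)$;
\item $\mu\res\Gamma=\Theta^d(\mu,\cdot)\,\cH^d\res\Gamma$, and for $W$--a.e. $(x,S)$ with $x\in\Gamma$, $S$ is the tangent plane to the graph at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Arguing by contradiction with Lemma~\ref{lem:flat}, we find $\eta>0$ such that every $\eta$--admissible flagfold with $E(0,1,P)\le\eta$ satisfies
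\begin{equation}\label{eq:ab}
|P^\perp x|\le|Px|\ \text{ for }x\in M\cap\partial B_1,\qquad\sigma(B_1(y))\ge\omega_d/2\ \text{ for }y\in P\cap\partial B_1 .
\end{equation}
Indeed, if the excess tends to $0$, the limit plane in Lemma~\ref{lem:flat} is $P$. We take $\epsilon_0\le\eta/2$, so that \eqref{eq:ab} applies to $W_{x,r}$ for $x\in\Gamma$ and $r\le2/3$.

The set $\Gamma$ is compact because $E(\cdot,r,P)$ is lower semicontinuous. For $x\ne x'$ in $\Gamma$, the choice $r=|x-x'|$ gives $|P^\perp(x-x')|\le|P(x-x')|$. Kirszbraun's theorem, followed by a projection onto a ball, provides $f$.

Each $x\in M\cap\overline B_{1/3}\setminus\Gamma$ is the center of a ball $B_r(x)\subset B_1$ with $E(x,r,P)>\eta$, and $\mu(B_{5r}(x))\le Cr^d$. Vitali's covering lemma gives $\sigma(\overline B_{1/3}\setminus\Gamma)\le C\eta^{-1}E(0,1,P)$. Together with \eqref{eq:nuE}, this proves $(i)$.

If $\epsilon_0$ is small, Lemma~\ref{lem:flat} and $(i)$ show that $|P^\perp x|\le1/100$ on $\Gamma$ and that every point of $D_{1/4}$ is within $1/100$ of $\Gamma$. Let $y\in D_{1/4}\setminus P\Gamma$, and choose $x\in\Gamma$ with $s:=|y-Px|=\dist(y,P\Gamma)$. The ball $B_s(y+P^\perp x)$ lies in $B_{1/3}$. It projects onto $P\cap B_s(y)$, so it does not meet $\Gamma$. By \eqref{eq:ab} applied to $W_{x,s}$, its $\sigma$--measure is at least $\omega_ds^d/2$. Disjoint discs $P\cap B_s(y)$ give disjoint balls, so Vitali's lemma applied to these discs proves $(ii)$.

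Finally, $\mu$ has finite $d$--density on $M$, so $\mu\res\Gamma\ll\cH^d$. Then $(iii)$ follows from Lemma~\ref{lem:tangent}, since $\dim S\ge d$.
\end{proof}

\subsection{Decay of the excess}\label{sub:decay}

\begin{proposition}\label{prop:decay}
There is a constant $C_0$ such that for each $0<\tau<1/16$ there is $\epsilon_1>0$ with the following property. If $W$ is $\epsilon_1$--admissible and
\[
\cE(0,1)\le\epsilon_1,\qquad\|H\|^2_{L^p(\mu\res B_1)}\le\epsilon_1\,\cE(0,1),
\]
then $\cE(0,\tau)\le C_0\,\tau\,\cE(0,1)$.
\end{proposition}

\begin{proof}
Fix $\tau$ and let $W_j$ satisfy the hypotheses with constants $\epsilon_j\to0$. We may assume $E_j:=\cE_j(0,1)>0$, since otherwise $\cE_j(0,\tau)=0$. It is enough to show that, along a subsequence, $\limsup_j\cE_j(0,\tau)/E_j\le C\tau$ with $C$ independent of $\tau$ and of the sequence.

After rotations, $E_j=E_j(0,1,P)$ for a fixed plane $P$. Lemma~\ref{lem:flat} gives $W_j\to v(P,1)$ and $M_j\to P$. Let $\Gamma_j$ and $f_j$ be given by Lemma~\ref{lem:lip}; then $\sup|f_j|\to0$. Norms of $H_j$ are taken in $B_1$, so that $\|H_j\|_{L^p}=o(E_j^{1/2})$.

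{\bf Step 1:} We blow up the lowest layer. Let $S$ be the graph of a linear map $L:P\to P^\perp$ of operator norm at most $1$. Then $|P^\perp S|^2\ge|L|^2/2$, $P^\perp SP=L+O(|L|^2)$, and the area element is $1+O(|L|^2)$. By Lemma~\ref{lem:lip} it follows that $\int_{D_{1/4}}|Df_j|^2\le CE_j$. Let $\bar f_j$ be the mean of $f_j$ on $D_{1/4}$. Along a subsequence,
\[
u_j:=E_j^{-1/2}(f_j-\bar f_j)\to u\quad\text{weakly in }W^{1,2}(D_{1/4})\text{ and strongly in }L^2(D_{1/4}),
\]
with $\|u\|_{W^{1,2}}\le C$.

Take $\psi\in C_c^\infty(D_{1/4})$ and $e\in P^\perp$. Test $\delta W_j$ with $X=\chi(P^\perp x)\psi(Px)e$, where $\chi=1$ near $0$ and $\spt\chi\subset\{|z|<1/8\}$; thus $\spt X\subset B_{1/3}$. We have $\delta W_j(X)=o(E_j^{1/2})$. The complement of $\Gamma_j$, which includes all the higher layers, contributes $O(E_j)$ by Lemma~\ref{lem:lip}$(i)$. On $\Gamma_j$ we have $\chi=1$ for large $j$, and the multiplicity is $1+O(\epsilon_j)$. Using Lemma~\ref{lem:lip}$(ii)$--$(iii)$, we obtain
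\[
\int_{D_{1/4}}e\cdot Df_j\,\nabla\psi=O(E_j)+o(E_j^{1/2}).
\]
Hence $u$ is harmonic. Its first order Taylor polynomial $\ell$ at $0$ satisfies $|u(y)-\ell(y)|\le C|y|^2$ on $D_{1/8}$.

Let $L_j$ be the affine plane which is the graph of $\bar f_j+E_j^{1/2}\ell$. Then $L_j\to P$. On $\Gamma_j\cap B_{2\tau}$ we have $\dist(x,L_j)\le E_j^{1/2}|u_j-\ell|(Px)$. The set $(M_j\setminus\Gamma_j)\cap B_{2\tau}$ has measure $O(E_j)$, and $\dist(\cdot,L_j)\to0$ uniformly on it because $M_j\to P$. Therefore
\begin{equation}\label{eq:heightsigma}
\limsup_j\frac1{E_j}\int_{B_{2\tau}}\dist(x,L_j)^2\,d\sigma_j\le C\int_{D_{2\tau}}|u-\ell|^2\le C\tau^{d+4}.
\end{equation}

{\bf Step 2:} We blow up the higher layers. By \eqref{eq:nuE}, the flagfolds
\[
Z_j=E_j^{-1}\big(V_{d+1}^j+\ldots+V_n^j\big)
\]
have mass at most $1$ in $B_1$. Along a subsequence they converge in $B_1$ to a flagfold $Z_\infty$ of dimension at least $d+1$. Let $Z$ be the restriction of $Z_\infty$ to $(B_1\setminus P)\times\cG$.

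Let $X\in C_c^1(B_1\setminus P,\R^n)$. For large $j$, the support of $X$ does not meet $M_j$. Since $p\ge2$,
\[
|\delta Z_j(X)|=\frac{|\delta W_j(X)|}{E_j}\le\sup|X|\,\frac{\|H_j\|_{L^p}\,\nu_j(B_1)^{1-1/p}}{E_j}\le\sup|X|\,\frac{\|H_j\|_{L^p}}{E_j^{1/p}}\to0 .
\]
So $Z$ is stationary in $B_1\setminus P$. Proposition~\ref{prop:boundary}, applied with $f=0$, $H=0$ and exponents $1$ and $d+2$, gives $\|Z\|(B_r)\le Cr^{d+1}$ for $r\le1/2$. The measure $\|Z_\infty\|$ may charge $P$, but that part has zero height. Hence
\begin{equation}\label{eq:heightnu}
\limsup_j\frac1{E_j}\int_{B_{2\tau}}\dist(x,L_j)^2\,d\nu_j\le\int_{\overline B_{2\tau}}|P^\perp x|^2\,d\|Z_\infty\|\le4\tau^2\|Z\|(B_{3\tau})\le C\tau^{d+3}.
\end{equation}

{\bf Step 3:} We pass from height to excess. Write $L_j=b_j+P_j$ with $P_j\in G_{d,n}$. Let $\zeta \in C_c^1(B_{2\tau},[0,1])$ be equal to $1$ on $B_\tau$, with $|\nabla\zeta|\le2/\tau$. For $X=\zeta^2P_j^\perp(x-b_j)$ and any $S\in\cG$,
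\[
\dv_SX=\zeta^2|P_j^\perp S|^2+2\zeta\,\nabla\zeta\cdot SP_j^\perp(x-b_j)\ge\tfrac12\zeta^2|P_j^\perp S|^2-2|\nabla\zeta|^2\dist(x,L_j)^2 .
\]
Integrating against $W_j$ and applying Young's inequality to the mean curvature term, we get
\[
E_j(0,\tau,P_j)\le\frac C{\tau^{d+2}}\int_{B_{2\tau}}\dist(x,L_j)^2\,d\mu_j+C\tau^{2-d}\int_{B_1}|H_j|^2\,d\mu_j .
\]
The last term is $o(E_j)$. By \eqref{eq:heightsigma} and \eqref{eq:heightnu}, $\limsup_j\cE_j(0,\tau)/E_j\le C(\tau^2+\tau)$.
\end{proof}

\subsection{The regularity theorem}\label{sub:thm}

In the last step below we use Allard's theorem in the following form \cite[Theorem~24.2]{Sim}. There is $\epsilon_A=\epsilon_A(n,p)>0$ such that, if a rectifiable $d$--varifold has multiplicity at least $1$ and mean curvature in $L^p$, then its support is a $C^{1,1-d/p}$ submanifold near each of its points of density less than $1+\epsilon_A$.

\begin{theorem}[Regularity]\label{thm:reg}
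Let $1\le d<n$, $d<p<\infty$, $p\ge2$ and $\beta=\frac12(1-d/p)$. There are $\epsilon_*,\gamma\in(0,1)$ and $C$, depending only on $n$ and $p$, with the following property. Let $W$ be a flagfold in $B_1$ of dimension at least $d$, with mean curvature $H$, and let $M=\spt\|V_d\|$. Assume that $\Theta^d(\|W\|,x)\ge1$ for $\|V_d\|$--a.e. $x$, and that
\[
0\in M,\qquad\|W\|(B_1)\le(1+\epsilon_*)\,\omega_d,\qquad\|H\|_{L^p(\|W\|)}\le\epsilon_* .
\]
Then the following holds in $B_\gamma$, with $\nu=\sum_{k>d}\|V_k\|$.
\begin{enumerate}[$(i)$]
\item $M$ coincides with the graph of a $C^{1,\beta}$ map over a $d$--plane, $\nu$ vanishes on $M$, and $V_d=v(M,\theta)$ with $1\le\theta\le2$.
\item Assume $p>d+1$ and set $K=\nu(B_1)+\|H\|_{L^p}^p$. Then
\[
\nu(B_r(x))\le CKr^{d+1}\qquad\text{for }x\in M\cap B_\gamma,\ r\le\gamma .
\]
The varifold $V_d$ has mean curvature $H+h$, where $h$ is normal to $M$ and $|h|\le CK$. Moreover $M$ is of class $C^{1,1-d/p}$.
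\end{enumerate}
\end{theorem}

\begin{proof}
Since $2\beta<1$, we can fix $\tau<1/16$ such that $C_0\tau\le\tau^{2\beta}$. Let $\epsilon_1$ be given by Proposition~\ref{prop:decay}. The parameter $\epsilon$ below is chosen small in terms of $n$ and $p$.

{\bf Step 1:} We reduce to an admissible flagfold. By upper semicontinuity, $\Theta^d(\mu,\cdot)\ge1$ on all of $M$. Let $s\le1/2$. For $x\in M\cap B_s$ and $r\le1-s$, \eqref{eq:monoLp} gives
\[
1-C\epsilon_*\le\Big(\frac{\mu(B_r(x))}{\omega_dr^d}\Big)^{1/p}\le\Big(\frac{1+\epsilon_*}{(1-s)^d}\Big)^{1/p}+C\epsilon_* .
\]
If $s$ and $\epsilon_*$ are small in terms of $\epsilon$, then $W_{0,s\epsilon}$ is $\epsilon$--admissible. We replace $W$ by this rescaling and prove the conclusions in $B_{1/16}$; this changes $K$ by at most a constant factor. By Lemma~\ref{lem:flat} there is $\kappa=\kappa(\epsilon)$, tending to $0$ with $\epsilon$, such that
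\[
\cE(x,r)+\|H\|_{L^p(\mu\res B_2)}^2\le\kappa^2\qquad\text{for all }x\in M\cap B_1,\ r\le1 .
\]

{\bf Step 2:} We iterate. For such $x$ and $r$, the mean curvature of $W_{x,r}$ has $L^p$ norm at most $\kappa r^{2\beta}$ in $B_1$. If $\kappa^2r^{4\beta}\le\epsilon_1\cE(x,r)$, then Proposition~\ref{prop:decay} applies to $W_{x,r}$. Otherwise we use $\cE(x,\tau r)\le\tau^{-d}\cE(x,r)$. In both cases
\[
\cE(x,\tau r)\le\max\big\{\tau^{2\beta}\cE(x,r),\ \tau^{-d}\epsilon_1^{-1}\kappa^2r^{4\beta}\big\}.
\]
By induction $\cE(x,\tau^k)\le\tau^{-d-1}\epsilon_1^{-1}\kappa^2\tau^{2\beta k}$, and so
\begin{equation}\label{eq:campanato}
\cE(x,r)\le C\kappa^2r^{2\beta}\qquad\text{for all }x\in M\cap B_1,\ r\le1 .
\end{equation}

{\bf Step 3:} We prove $(i)$. Let $P(x,r)$ be a plane that realizes $\cE(x,r)$. Let $x,x'\in M\cap\overline B_{1/3}$ with $|x-x'|\le r/2$, and let $r/2\le r'\le r\le1$. Both $B_r(x)$ and $B_{r'}(x')$ contain $B_{r/2}(x')$, whose mass is at least $r^d/C$. By \eqref{eq:tilt} and \eqref{eq:campanato},
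\[
|P(x,r)-P(x',r')|\le C\kappa r^\beta .
\]
Hence $P(x)=\lim_{r\to0}P(x,r)$ exists on $M\cap\overline B_{1/3}$, and
\begin{equation}\label{eq:holder}
|P(x)-P(x')|\le C\kappa|x-x'|^\beta,\qquad E(x,r,P(x))\le C\kappa^2r^{2\beta}.
\end{equation}
Put $P=P(0)$. Then $E(x,r,P)\le C\kappa^2\le\min(\eta,\epsilon_0)$ for all $x\in M\cap\overline B_{1/3}$ and $r\le1$. So Lemma~\ref{lem:lip} applies with $\Gamma=M\cap\overline B_{1/3}$. By part $(ii)$ of that lemma, the compact set $P\Gamma$ has full measure in $D_{1/4}$, and therefore contains $D_{1/4}$. Thus $M$ coincides with the graph of $f$ in $B_{1/4}$.

By part $(iii)$ of the lemma, $\nu(\Gamma)=0$ and $V_d=v(M,\theta)$ in $B_{1/4}$, with $1\le\theta\le1+\epsilon$. By Lemma~\ref{lem:tangent} and \eqref{eq:holder}, the tangent plane to the graph is $P(x)$ at almost every point. So $Df$ agrees almost everywhere with a H\"older continuous map, and $\|f\|_{C^{1,\beta}(D_{1/4})}\le C\kappa$.

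{\bf Step 4:} We prove $(ii)$. Multiply $f$ by a cutoff which equals $1$ on $D_{1/8}$ and is supported in $D_{1/4}$. The new graph coincides with $M$ in $B_{1/8}$. After dilation by the factor $8$ it satisfies \eqref{eq:graph} with constant $C\kappa\le\kappa_0$.

The flagfold $Z=W-V_d$ has dimension at least $d+1$, gives no mass to $M$, and coincides with $W$ outside $M$. Proposition~\ref{prop:boundary} therefore applies in $B_{1/8}$. It gives the bound on $\nu$. It also gives a normal field $\tilde h$ with $|\tilde h|\le CK$ such that, for $X\in C_c^1(B_{1/16},\R^n)$,
\[
\delta V_d(X)=\delta W(X)-\delta Z(X)=-\int\big(H+\tilde h/\theta\big)\cdot X\,d\sigma .
\]
We set $h=\tilde h/\theta$. Now $V_d$ by itself has mean curvature in $L^p$ and density at most $1+\epsilon$. For $\epsilon<\epsilon_A$, Allard's theorem shows that $M$ is of class $C^{1,1-d/p}$.
\end{proof}

\begin{remk}
In Example~\ref{ex:foam}(a) we have $H=0$ and $|h|=1$, and $\nu(B_r(x))$ is of order $r^2$ on the circle. So the exponent $d+1$ is optimal and the term $h$ cannot be dropped. Example~\ref{ex:foam}(d) shows that lower layers cannot be allowed, however small their mass.
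\end{remk}

\section{Stratification of flagfolds with integrable mean curvature}\label{sec:strat}

Theorem~\ref{thm:reg} concerns the lowest layer. When all multiplicities are bounded from below, the layers of dimension less than $d$ live on a closed $\cH^d$--null set. Each layer is then the lowest one near almost all of its points, and we obtain the following description. It applies in particular to every stationary integral flagfold. Given $W$, we set
\[
\Sigma_0=\emptyset,\qquad\Sigma_d=\bigcup_{k\le d}\spt\|V_k\|,\qquad M_d=\Sigma_d\setminus\Sigma_{d-1}.
\]

\begin{theorem}[Stratification]\label{thm:strat}
Let $W$ be a rectifiable flagfold in $\Omega$ whose multiplicities are at least $1$. Assume that $W$ has mean curvature $H\in L^p_{loc}(\|W\|)$ with $n<p<\infty$.
\begin{enumerate}[$(i)$]
\item Each $\Sigma_d$ is closed in $\Omega$ and has locally finite $\cH^d$ measure. At every $x\in M_d$ the density $\Theta^d(\|W\|,x)$ exists and lies in $[1,\infty)$, and $V_d=v(M_d,\Theta^d(\|W\|,\cdot))$. In particular, $\log\|W\|(B_r(x))/\log r$ tends to an integer at every point of $\spt\|W\|$.
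\item $M_n$ is open. For $d<n$, there is a relatively open and dense subset $R_d$ of $M_d$ that is an embedded $d$--dimensional submanifold of class $C^{1,1-d/p}$. Near $R_d$, the varifold $V_d$ has mean curvature $H+h$, with $h$ normal and locally bounded.
\item $R_d$ contains every $x\in M_d$ such that $\Theta^d(\|W\|,x)<1+\epsilon_*$. In particular, $\cH^d(M_d\setminus R_d)=0$ if $V_d$ has multiplicity one.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Step 1:} In the open set $\Omega\setminus\Sigma_{d-1}$ the flagfold has dimension at least $d$. By \eqref{eq:monoLp}, $\Theta^d(\mu,\cdot)$ exists there and is finite and upper semicontinuous. It is at least $1$ at $\|V_d\|$--a.e. point of this set, hence at every point of $M_d$. Consequently $\cH^d\res M_d\le\mu$ \cite[2.10.19]{Fed}.

By induction on $d$, $\Sigma_d$ has locally finite $\cH^d$ measure and $\cH^d(\Sigma_{d-1})=0$. So each $\|V_k\|$ is carried by $M_k$, and $\mu\res M_d=\|V_d\|$. This measure and $\cH^d\res M_d$ have the same null sets. Hence $M_d$ is countably rectifiable and $\Theta^d(\mu,\cdot)$ is the multiplicity of $V_d$. As the sets $M_d$ partition $\spt\mu$, this proves $(i)$.

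{\bf Step 2:} In $\Omega\setminus\Sigma_{n-1}$ we have $W=V_n$ and $\mu=\theta\,\cH^n$, with $\theta$ valued in $\{0\}\cup[1,\infty)$. The first variation identity reads $\nabla\theta=\theta H$, so $\theta\in W^{1,1}_{loc}$. The Sobolev function $\min(\theta,1)$ takes only the values $0$ and $1$, so it is locally constant. Hence $M_n$ is open.

{\bf Step 3:} Let $d<n$, so that $p>d+1$. Let $R_d$ be the set of points of $M_d$ that have a neighbourhood in which $M_d$ and $V_d$ are as described in $(ii)$. It is relatively open. Let $U\subset\Omega\setminus\Sigma_{d-1}$ be an open set that meets $M_d$, and put
\[
q=\inf_{U\cap M_d}\Theta^d(\mu,\cdot)\ge1 .
\]
Let $x\in U\cap M_d$ be any point with $\Theta^d(\mu,x)<(1+\epsilon_*)q$. For small $r$, the flagfold $q^{-1}W_{x,r}$ satisfies the hypotheses of Theorem~\ref{thm:reg}, so $x\in R_d$. Such points exist by the definition of $q$, which shows that $R_d$ is dense. Taking $U=\Omega\setminus\Sigma_{d-1}$ proves $(iii)$.
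\end{proof}

\end{document}
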